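\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pj}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Split polar curves and squarefree discriminants\\ of hypersurfaces}
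\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be the discriminant of forms of degree $d\ge3$ in $n+1$ variables, normalized to have content one. We prove, without the $abc$ conjecture, that $\Delta$ takes infinitely many squarefree values on integral forms in every degree when $n\le4$, and in every dimension when $d=3$. Thus there are infinitely many plane curves, surfaces in $\Pj^3$ and threefolds in $\Pj^4$ of each degree, and infinitely many cubic hypersurfaces of each dimension, that are regular over $\Z$ and have a single node in each bad fiber. For arbitrary $n$ and $d$ we obtain squarefree values away from the primes dividing $d$. In each case the forms have positive density in an affine lattice of rank $d+1$. The proof uses polar curves that split into rational lines, a simultaneous sieve for translates of the binary discriminant, and explicit smooth models in the characteristics dividing $d$.
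\end{abstract}

\section{Introduction}\label{sec:introduction}

Fix $n\ge2$ and $d\ge3$. Let $S_d=H^0(\Pj^n_{\Z},\mathcal O(d))$, and let $H_f\subseteq\Pj^n_{\Z}$ be the hypersurface defined by $f\in S_d$. The \emph{discriminant} $\Delta$ is an irreducible integral polynomial of degree $(n+1)(d-1)^n$ in the coefficients of $f$, determined up to sign. For a form $f$ over any field $k$,
\begin{equation}\label{eq:smoothness}
 \Delta(f)=0
 \quad\Longleftrightarrow\quad
 f\text{ and its partial derivatives have a common zero in }\Pj^n(\bar k);
\end{equation}
see \cite{Demazure2012}. Poonen and Stoll proved that $v_p(\Delta(f))=1$ if and only if $H_f$ is regular above $p$ and the singular locus of its fiber at $p$ is a single nondegenerate double point \cite[Theorem~1.1]{PoonenStoll2025}. A form with squarefree discriminant therefore defines a regular scheme whose bad fibers are as mild as possible.

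Poonen's arithmetic Bertini theorem \cite[Theorem~5.1]{Poonen2004} computes the density of regular hypersurface sections of a regular arithmetic scheme under two hypotheses. One is his Conjecture~5.2, recently proved by Zhang and Yang \cite{ZhangYang2026}. The other is the $abc$ conjecture, which is used to control large square factors of discriminants. Under $abc$, the sieve of \cite{Poonen2003} shows that $\Delta$ is squarefree on a set of positive density. Unconditionally, even the existence of infinitely many squarefree values is a difficult question. It was settled for binary forms by Kedlaya \cite{Kedlaya2012}, and Bhargava, Shankar and Wang then determined the density in that case \cite{BSW1,BSW2}. For $n\ge2$, the earlier results known to us concern cubic and quartic equations of low dimension; see Section~\ref{sec:literature}.

Let $V_d\cong\Z^{d+1}$ be the lattice of integral binary forms of degree $d$, and let $\hgt(P)$ be the largest absolute value of a coefficient of $P$. The \emph{density} of $A\subseteq V_d$ is the limit, as $H\to\infty$, of the proportion of forms of height at most $H$ that lie in $A$.

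\begin{theorem}[Squarefree discriminants]\label{thm:main}
Assume that $n\le4$ or that $d=3$. There are a form $f_0\in S_d$ and independent integral linear forms $z,w$ such that the set of $P\in V_d$ for which $\Delta\bigl(f_0+P(z,w)\bigr)$ is squarefree has density
\begin{equation}\label{eq:euler}
 \prod_p\left(1-\frac{\rho(p)}{p^{2d+2}}\right)>0,
\end{equation}
where $\rho(p)$ is the number of $P\in V_d/p^2V_d$ with $p^2\mid\Delta\bigl(f_0+P(z,w)\bigr)$. The density remains positive if the discriminant is also required to be prime to a given integer $q\ge1$.
\end{theorem}

\begin{corollary}[Regular nodal hypersurfaces]\label{cor:regular}
Assume that $n\le4$ or that $d=3$, and fix $q\ge1$. For large $Y$, there are $\gg Y^{1/(2(d-1)^n)}$ squarefree integers in $[1,Y]$, prime to $q$, of the form $|\Delta(f)|$ with $f\in S_d$. In particular, there are infinitely many $\mathrm{GL}_{n+1}(\Z)$-inequivalent hypersurfaces of degree $d$ in $\Pj^n_{\Z}$ that are regular, are smooth at the primes dividing $q$, and have exactly one singular point, a nondegenerate double point, in each singular fiber.
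\end{corollary}

In the remaining range, only the primes dividing the degree escape the construction.

\begin{theorem}[Arbitrary dimension and degree]\label{thm:all}
For all $n\ge2$ and $d\ge3$ there are a form $f_0\in S_d$, independent integral linear forms $z,w$, and an integer $D\ge1$ dividing a power of $d$, with the following property. For $P$ in a subset of $V_d$ of positive density, $\Delta\bigl(f_0+P(z,w)\bigr)/D$ is a squarefree integer prime to $d$.
\end{theorem}

\begin{remark}\label{rem:shortfall}
These results fall short of an unconditional form of Poonen's density theorem. They concern $\Pj^n_{\Z}$ only, and the densities are taken in a coset of a sublattice of rank $d+1$, not in all of $S_d$. We also do not show that $D=1$ is possible when $n\ge5$ and $d\ge4$. Section~\ref{sec:scope} explains where the bound $n\le4$ comes from.
\end{remark}

\subsection*{The splitting argument}

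Consider the projection $(z:w)$ from $\Pj^n$ to $\Pj^1$. The \emph{polar curve} of $f$ is the locus where the derivatives of $f$ along the fibers of this projection vanish. It contains the singular points of $H_f$, and it is unchanged when a binary form $P(z,w)$ is added to $f$. For a general form it is irreducible of degree $(d-1)^{n-1}$. We choose $f_0$ so that it is instead a union of rational lines $\Lambda_J$. If $R_J(z,w)$ is the restriction of $f_0$ to $\Lambda_J$, then
\begin{equation}\label{eq:intro-factor}
 \Delta\bigl(f_0+P(z,w)\bigr)=C\prod_J\disc(P+R_J),
\end{equation}
where $\disc$ is the discriminant of binary forms and $C\in\Q^\times$. Each factor is a translate of $\disc$ on the whole space of binary forms. The tail estimate of Bhargava--Shankar--Wang thus applies to every factor, and the sieve succeeds once the $R_J$ are distinct.

It remains to exclude local obstructions. Forms with split polar curve are very special, and their reductions tend to be singular at small primes. The main difficulty is at the primes dividing $d$, where the Fermat form is a $p$th power. We give two constructions. The first is a sum of ternary forms $F_i(x_i,z,w)$, in which three different linear forms $z,w,z+w$ are used to remove the singularities in characteristic $p\mid d$. The second, for $d=3$, divides a hyperplane section of the Fermat cubic by $3$ and adds an Artin--Schreier form. The resulting reduction modulo $3$ is smooth in any number of variables.

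\subsection*{Organization}

Section~\ref{sec:sieve} proves the factorization \eqref{eq:intro-factor} and the sieve. Section~\ref{sec:sums} constructs the fibered sums, proving Theorem~\ref{thm:all} and the case $n\le4$ of Theorem~\ref{thm:main}. Section~\ref{sec:cubic} treats cubic forms, proves Corollary~\ref{cor:regular}, and closes with consequences and comparisons.

\section{Split polar curves and a simultaneous sieve}\label{sec:sieve}

\subsection{Factorization of the discriminant}

Put $\cJ=\{1,\ldots,d-1\}^{n-1}$. For $\xi\in\Q^{n+1}$, write $\partial_\xi$ for the directional derivative.

\begin{definition}\label{def:split}
Let $z,w$ be independent integral linear forms. A form $f_0\in S_d$ is \emph{split over $(z,w)$} if there are a basis $\xi_1,\ldots,\xi_{n-1}$ of the common kernel of $z$ and $w$ in $\Q^{n+1}$, and rational linear forms $\lambda_{ij}$, such that
\begin{equation}\label{eq:split}
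 \partial_{\xi_i}f_0=\prod_{j=1}^{d-1}\lambda_{ij}\qquad(1\le i\le n-1),
\end{equation}
and such that $\lambda_{1j_1},\ldots,\lambda_{n-1,j_{n-1}},z,w$ are linearly independent for every $J=(j_i)\in\cJ$. In this case $z,w$ are homogeneous coordinates on the line
\[
 \Lambda_J=\{\lambda_{1j_1}=\cdots=\lambda_{n-1,j_{n-1}}=0\}\subseteq\Pj^n_{\Q},
\]
and we write $R_J\in V_d\otimes\Q$ for the restriction of $f_0$ to $\Lambda_J$. We call $f_0$ \emph{simply split} if the forms $R_J$, $J\in\cJ$, are pairwise distinct.
\end{definition}

For such $f_0$, define the integral polynomial
\[
 \Phi(P)=\Delta\bigl(f_0+P(z,w)\bigr)
\]
in the $d+1$ coefficients of $P$.

We use the following standard properties of the resultant of $n+1$ forms in $n+1$ variables over $\Q$; see \cite{Jouanolou1991} and \cite[Chapter~13]{GKZ}. It is multiplicative in each argument. An invertible linear substitution multiplies it by a power of the determinant. If some arguments are coordinate functions, it equals, up to sign, the resultant of the restrictions of the other arguments to their common zero space. Finally, the resultant of the partial derivatives of $f$ is $\Delta(f)$ times a nonzero constant depending only on $n$ and $d$. The same holds for binary forms and $\disc$.

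\begin{lemma}[Factorization]\label{lem:factor}
If $f_0$ is split over $(z,w)$, there is $C\in\Q^\times$ such that
\begin{equation}\label{eq:factor}
 \Phi(P)=C\prod_{J\in\cJ}\disc(P+R_J).
\end{equation}
In particular, $\deg\Phi=2(d-1)^n$.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a nonzero rational factor independent of $P$. Choose rational linear coordinates $t_1,\ldots,t_{n-1},z,w$ with $\partial/\partial t_i=\partial_{\xi_i}$. This multiplies $\Delta$ by a nonzero constant. Put $f=f_0+P(z,w)$. The derivative $\partial f/\partial t_i$ is the product \eqref{eq:split}, so multiplicativity gives
\[
 \Delta(f)\doteq\prod_{J\in\cJ}
 \Res\left(\lambda_{1j_1},\ldots,\lambda_{n-1,j_{n-1}},
 \frac{\partial f}{\partial z},\frac{\partial f}{\partial w}\right).
\]
In the factor indexed by $J$, take $\lambda_{1j_1},\ldots,\lambda_{n-1,j_{n-1}},z,w$ as coordinates. Up to a constant, this factor is the resultant of the restrictions of $\partial f/\partial z$ and $\partial f/\partial w$ to $\Lambda_J$.

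On $\Lambda_J$ each $t_i$ is a linear form in $z,w$, and each $\partial f/\partial t_i$ vanishes. By the chain rule, the two restrictions are the partial derivatives of $f|_{\Lambda_J}=P+R_J$. Their resultant is $\doteq\disc(P+R_J)$. The degree formula follows from $\deg\disc=2d-2$.
\end{proof}

\begin{lemma}[Distinct translates]\label{lem:translates}
If $f_0$ is simply split, the factors $\disc(P+R_J)$ are irreducible and pairwise nonproportional polynomials in $P$ over $\Q$.
\end{lemma}

\begin{proof}
Each is a translate of the irreducible polynomial $\disc$. Suppose that two are proportional. Then $\disc(P+R)=c\disc(P)$ identically, for some $R\ne0$. The terms of top degree give $c=1$. Hence $\disc(P+tR)=\disc(P)$ for every integer $t$, and so identically in $t$.

Take $P=\ell^d$, where $\ell$ is a linear form not dividing $R$. Then every form $\ell^d+tR$ has a multiple root. But $\ell^d$ and $R$ are coprime, so these forms define the fibers of a nonconstant morphism $\Pj^1\to\Pj^1$. In characteristic zero its general fiber is reduced, a contradiction.
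\end{proof}

\subsection{The sieve}

We need two estimates for large primes. The first is the deep input of this paper.

\begin{theorem}[Bhargava--Shankar--Wang]\label{thm:bsw}
For every $d\ge3$ there is $\eta>0$ such that the number of $G\in V_d$ with $\hgt(G)<X$ and with $p^2\mid\disc(G)$ for some prime $p>X^{1/3}$ is $O(X^{d+1-\eta})$.
\end{theorem}

This is the case $M=X^{1/3}$ of \cite[Theorem~5]{BSW2}. Part (a) of that theorem covers strong divisibility by $p^2$, and parts (b) and (c) cover weak divisibility in odd and even degree.

The second estimate is Ekedahl's sieve \cite{Ekedahl1991}, in the quantitative form of \cite[Theorem~3.3]{Bhargava2014}.

\begin{theorem}[Ekedahl, Bhargava]\label{thm:ekedahl}
Let $\Psi_1,\Psi_2$ be integral polynomials on $V_d$ that are coprime over $\Q$. For $H,M\ge2$, the number of $P\in V_d$ with $\hgt(P)\le H$ such that $\Psi_1(P)$ and $\Psi_2(P)$ have a common prime factor greater than $M$ is $O(H^{d+1}/M+H^d)$.
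\end{theorem}

Give $V_d\otimes\Z_p$ its Haar probability measure.

\begin{proposition}[Simultaneous sieve]\label{prop:sieve}
Let $f_0$ be simply split over $(z,w)$, and let $\Sigma$ be a finite set of primes. For $p\in\Sigma$, let $U_p$ be a compact open subset of $V_d\otimes\Z_p$. For $p\notin\Sigma$, put
\[
 U_p=\{P\in V_d\otimes\Z_p:p^2\nmid\Phi(P)\}.
\]
Then the set of $P\in V_d$ lying in every $U_p$ has density $\prod_p\vol(U_p)$. This product is positive if every $U_p$ is nonempty.
\end{proposition}

\begin{proof}
Implied constants may depend on $f_0,z,w$. By Lemmas~\ref{lem:factor} and~\ref{lem:translates}, $\Phi$ has no repeated factor over $\Q$. The common zero scheme $Z$ of $\Phi$ and its partial derivatives thus has codimension at least two over $\Q$, and $\#Z(\F_p)=O(p^{d-1})$. The polynomial $\Phi$ has $O(p^d)$ zeros modulo $p$. A zero outside $Z$ lifts to exactly $p^d$ zeros modulo $p^2$, and a zero in $Z$ lifts to at most $p^{d+1}$. Therefore
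\begin{equation}\label{eq:rho}
 \rho(p):=\#\{P\in V_d/p^2V_d:p^2\mid\Phi(P)\}=O(p^{2d}).
\end{equation}
It follows that $\vol(U_p)=1-O(p^{-2})$ for $p\notin\Sigma$. The product converges, and it is positive when no $U_p$ is empty.

By the Chinese remainder theorem, the conditions at the primes $p\le M$ define a set of density $\prod_{p\le M}\vol(U_p)$. Let $T(M,H)$ count the $P\in V_d$ with $\hgt(P)\le H$ and with $p^2\mid\Phi(P)$ for some prime $p>M$. It suffices to prove
\begin{equation}\label{eq:tail}
 \limsup_{H\to\infty}\frac{T(M,H)}{H^{d+1}}=O(1/M).
\end{equation}

If $p\le H^{1/2}$, a residue class modulo $p^2$ contains at most $(3H/p^2)^{d+1}$ forms of height at most $H$. By \eqref{eq:rho}, the primes $M<p\le H^{1/2}$ contribute $O(H^{d+1}/M)$ to $T(M,H)$.

Now let $p>H^{1/2}$. Fix an integer $N\ge1$ with $NR_J\in V_d$ for all $J$, and put $G_J=NP+NR_J$. For large $H$, both $N$ and the constant $C$ of \eqref{eq:factor} are $p$-adic units, and $\hgt(G_J)<X:=2NH$. Since $\disc(G_J)=N^{2d-2}\disc(P+R_J)$, the condition $p^2\mid\Phi(P)$ leaves two possibilities.

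The first is that $p^2\mid\disc(G_J)$ for some $J$. The map $P\mapsto G_J$ is injective, and $H^{1/2}>X^{1/3}$ for large $H$. By Theorem~\ref{thm:bsw}, this occurs for $O(H^{d+1-\eta})$ forms $P$.

The second is that $p$ divides both $\disc(G_J)$ and $\disc(G_{J'})$ for some $J\ne J'$. These are coprime polynomials in $P$ by Lemma~\ref{lem:translates}. By Theorem~\ref{thm:ekedahl}, this occurs for $O(H^{d+1/2})$ forms $P$.

Both contributions are $o(H^{d+1})$, which proves \eqref{eq:tail}.
\end{proof}

Call a prime $p$ \emph{admissible} for $(f_0,z,w)$ if there is $P\in V_d\otimes\F_p$ such that $f_0+P(z,w)$ defines a smooth hypersurface over $\F_p$. By \eqref{eq:smoothness}, this means that $\Phi$ takes a unit value on $V_d\otimes\Z_p$.

\begin{corollary}[Reduction to local models]\label{cor:criterion}
Let $f_0$ be simply split over $(z,w)$.
\begin{enumerate}
\item[\textup{(i)}] If every prime is admissible, the conclusion of Theorem~\ref{thm:main} holds for $(f_0,z,w)$.
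\item[\textup{(ii)}] If every prime $p\nmid d$ is admissible, the conclusion of Theorem~\ref{thm:all} holds for $(f_0,z,w)$ and some $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), Proposition~\ref{prop:sieve} with $\Sigma=\varnothing$ gives \eqref{eq:euler}. For the last assertion of Theorem~\ref{thm:main}, let $\Sigma$ be the set of prime factors of $q$, and put $U_p=\{P:p\nmid\Phi(P)\}$ for $p\in\Sigma$.

For (ii), let $\Sigma$ be the set of prime factors of $d$. Since $\Phi\ne0$, for each $p\in\Sigma$ there is an integer $e_p\ge0$ such that the compact open set $U_p=\{P:v_p(\Phi(P))=e_p\}$ is nonempty. Apply Proposition~\ref{prop:sieve} and take $D=\prod_{p\mid d}p^{e_p}$.
\end{proof}

\section{Fibered sums and the primes dividing the degree}\label{sec:sums}

\subsection{Construction of the forms}

Put $m=n-1$, and name the coordinates $x_1,\ldots,x_m,z,w$. Let
\[
 B=(n+1)(d-1)^n,\qquad \Pi=\prod_{p\le B}p,\qquad \Theta=d!\,\Pi.
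\]
Note that $B\ge d$. Choose an integer $u$ with $u\equiv1\pmod p$ for every prime $p\mid d$, and $u\equiv0\pmod p$ for every other prime $p\le B$. Set
\[
 a_1=1,\quad a_i=d\ \ (i\ge2),\qquad
 \mu_1=z,\quad\mu_2=w,\quad\mu_3=z+w,\quad\mu_i=0\ \ (i\ge4).
\]
For integers $\alpha_{ij}$, with $1\le i\le m$ and $1\le j\le d-2$, define
\begin{equation}\label{eq:gi}
 g_i(x)=\bigl(da_ix+(d-1)u\mu_i\bigr)\prod_{j=1}^{d-2}(x-\Theta\alpha_{ij}z),
 \qquad
 f_0=\sum_{i=1}^m\int_0^{x_i}g_i(x)\,dx.
\end{equation}

\begin{lemma}[Integrality and reduction]\label{lem:integrality}
The form $f_0$ lies in $S_d$, and
\begin{equation}\label{eq:model}
 f_0\equiv\sum_{i=1}^m\bigl(a_ix_i^d+u\mu_ix_i^{d-1}\bigr)\pmod\Pi.
\end{equation}
\end{lemma}

\begin{proof}
We have $g_i=da_ix^{d-1}+(d-1)u\mu_ix^{d-2}+\Theta h_i$, where $h_i\in\Z[x,z,w]$ has degree at most $d-1$ in $x$. Integrating $h_i$ introduces only denominators dividing $d!$.
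\end{proof}

The roots of $g_i$ are the linear forms
\[
 \ell_{ij}=\Theta\alpha_{ij}z\quad(j\le d-2),\qquad
 \ell_{i,d-1}=-\frac{(d-1)u}{da_i}\,\mu_i.
\]
They have coefficients in $\Z[1/d]$. Since $\partial f_0/\partial x_i=da_i\prod_j(x_i-\ell_{ij})$, the form $f_0$ is split over $(z,w)$. The line $\Lambda_J$ is given by $x_i=\ell_{ij_i}$ for $1\le i\le m$, and $R_J$ has coefficients in $\Z[1/d]$.

\begin{lemma}[Separation of critical values]\label{lem:separation}
The integers $\alpha_{ij}$ can be chosen so that $f_0$ is simply split.
\end{lemma}

\begin{proof}
Regard the $\alpha_{ij}$ as indeterminates. For $J\ne J'$,
\begin{equation}\label{eq:difference}
 R_J-R_{J'}=\sum_{i=1}^m\int_{\ell_{ij'_i}}^{\ell_{ij_i}}g_i(x)\,dx.
\end{equation}
Choose $i$ with $j_i\ne j'_i$. After exchanging $J$ and $J'$ if necessary, $j:=j_i$ is at most $d-2$. Only the $i$th summand involves $\alpha_{ij}$.

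Put $s=\Theta\alpha_{ij}z$. Then $g_i(x)=da_i(x-s)\tilde g(x)$, where $\tilde g$ is monic of degree $d-2$ in $x$. Neither $\tilde g$ nor the lower limit $\ell_{ij'_i}$ involves $\alpha_{ij}$. As a polynomial in $s$, the $i$th summand has leading term
\[
 da_i\left(\frac1d-\frac1{d-1}\right)s^d\ne0.
\]
Hence \eqref{eq:difference} is a nonzero polynomial in the $\alpha_{ij}$ with coefficients in $V_d\otimes\Q$. There are finitely many pairs $J\ne J'$, so some integer point avoids the zeros of all these polynomials.
\end{proof}

Fix such a choice for the rest of this section.

\subsection{Smooth reductions}

\begin{lemma}[Primes not dividing the degree]\label{lem:tame}
Every prime $p\nmid d$ is admissible.
\end{lemma}

\begin{proof}
Suppose first that $p\le B$. Then $p\mid u$, and \eqref{eq:model} gives $f_0\equiv\sum_ia_ix_i^d\pmod p$, where each $a_i$ is a unit. Adding $P=z^d+w^d$ gives a smooth diagonal form.

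Suppose now that $p>B$. The forms $\ell_{ij}$ and $R_J$ may be reduced modulo $p$. Choose $P\in V_d\otimes\overline\F_p$ such that none of the finitely many forms $P+R_J$ has zero discriminant, and put $f=f_0+P(z,w)$.

At a singular point of $H_f$, all derivatives $\partial f/\partial x_i=da_i\prod_j(x_i-\ell_{ij})$ vanish. Since $da_i$ is a unit, the point lies on the reduction of some line $\Lambda_J$. It is then a multiple root of the restriction $P+R_J$ of $f$ to that line, which is impossible. Thus $\Phi$ is not the zero polynomial modulo $p$. Its degree is at most $B<p$, so it takes a nonzero value on $V_d\otimes\F_p$.
\end{proof}

\begin{lemma}[Primes dividing the degree]\label{lem:wild}
If $n\le4$, every prime $p\mid d$ is admissible.
\end{lemma}

\begin{proof}
Here $m\le3$. Take $P=zG(z,w)$, where $G$ is an irreducible binary form over $\F_p$ of degree $d-1\ge2$. Then $P$ has no multiple root over $\overline\F_p$. It vanishes at $z=0$, and it does not vanish at $w=0$ or at $z+w=0$. By \eqref{eq:model}, the reduction of $f_0+P$ is
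\[
 f=x_1^d+zx_1^{d-1}+wx_2^{d-1}+(z+w)x_3^{d-1}+P(z,w),
\]
where $x_i$ is read as $0$ for $i>m$. Its derivatives are
\[
 \frac{\partial f}{\partial x_i}=-\mu_ix_i^{d-2},\qquad
 \frac{\partial f}{\partial z}=x_1^{d-1}+x_3^{d-1}+\frac{\partial P}{\partial z},\qquad
 \frac{\partial f}{\partial w}=x_2^{d-1}+x_3^{d-1}+\frac{\partial P}{\partial w}.
\]
Consider a singular point. Since $d\ge3$, it satisfies $\mu_ix_i=0$ for every $i$. The equation $f=0$ then becomes
\begin{equation}\label{eq:wild}
 x_1^d+P(z,w)=0.
\end{equation}
If $x_1\ne0$, then $z=0$, so $P(z,w)=0$, contradicting \eqref{eq:wild}. Hence $x_1=0$ and $P(z,w)=0$.

If $(z,w)=(0,0)$, the equations $\partial f/\partial z=0$ and $\partial f/\partial w=0$ give successively $x_3=0$ and $x_2=0$. All coordinates then vanish, which is impossible.

If $(z,w)\ne(0,0)$, then $(z:w)$ is a root of $P$, so $\mu_2$ and $\mu_3$ are nonzero there. Hence $x_2=x_3=0$, and both partial derivatives of $P$ vanish at this root. This is impossible because the roots of $P$ are simple.
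\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}, and of Theorem~\ref{thm:main} for $n\le4$]
The form $f_0$ is integral and simply split by Lemmas~\ref{lem:integrality} and~\ref{lem:separation}. Lemma~\ref{lem:tame} and Corollary~\ref{cor:criterion}(ii) give Theorem~\ref{thm:all}. If $n\le4$, then Lemma~\ref{lem:wild} shows that the remaining primes are admissible as well, and Corollary~\ref{cor:criterion}(i) applies.
\end{proof}

\section{Cubic forms, consequences, and context}\label{sec:cubic}

Let $d=3$ and let $n\ge2$ be arbitrary. Name the coordinates $y_1,\ldots,y_n,w$, and put
\begin{equation}\label{eq:cubic}
 b_i=2^{i-1},\qquad z=\sum_{i=1}^nb_i^2y_i,\qquad
 f_0=\frac{y_1^3+\cdots+y_n^3-z^3}{3}.
\end{equation}
Since $b_i^2\equiv1\pmod3$, we have $z^3\equiv\sum_iy_i^3\pmod3$. Thus $f_0\in S_3$. Its derivatives are the integral forms
\begin{equation}\label{eq:cubic-derivatives}
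 \frac{\partial f_0}{\partial y_i}=y_i^2-b_i^2z^2.
\end{equation}

\begin{lemma}[Splitting of the cubic polar curve]\label{lem:cubic-split}
The form \eqref{eq:cubic} is simply split over $(z,w)$.
\end{lemma}

\begin{proof}
The operators $\partial/\partial y_i-b_i^2\,\partial/\partial y_1$, for $2\le i\le n$, correspond to a basis of the common kernel of $z$ and $w$. By \eqref{eq:cubic-derivatives},
\[
 \frac{\partial f_0}{\partial y_i}-b_i^2\frac{\partial f_0}{\partial y_1}
 =(y_i-b_iy_1)(y_i+b_iy_1).
\]
The lines are therefore indexed by sign vectors $\varepsilon=(\varepsilon_2,\ldots,\varepsilon_n)$, and $\Lambda_\varepsilon$ is given by $y_i=\varepsilon_ib_iy_1$. On this line,
\[
 z=A_\varepsilon y_1,\qquad \sum_{i=1}^ny_i^3=A_\varepsilon y_1^3,
 \qquad\text{where}\quad
 A_\varepsilon=1+\sum_{i=2}^n\varepsilon_i8^{i-1}.
\]
Since $A_\varepsilon\ne0$, the forms $z,w$ are coordinates on $\Lambda_\varepsilon$, as Definition~\ref{def:split} requires. The restriction of $f_0$ is
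\[
 R_\varepsilon=\frac{A_\varepsilon^{-2}-1}{3}\,z^3.
\]
The integers $A_\varepsilon$ are pairwise distinct, and all are congruent to $1$ modulo $8$. Their squares are therefore distinct, and so are the $R_\varepsilon$.
\end{proof}

\begin{lemma}[Smooth reductions of the cubic family]\label{lem:cubic-local}
Every prime is admissible for the form \eqref{eq:cubic}.
\end{lemma}

\begin{proof}
If $p\ne3$, take $P=\frac13z^3+w^3$ over $\F_p$. Then $f_0+P=\frac13\sum_iy_i^3+w^3$ is smooth.

If $p=3$, take $P=w^3+wz^2$ and put $f=f_0+P$. Modulo $3$,
\[
 \frac{\partial f}{\partial w}=z^2,\qquad
 \frac{\partial f}{\partial y_i}=y_i^2-z^2+2wz.
\]
At a singular point $z=0$, and hence every $y_i$ vanishes. Then $f=w^3$, so $w=0$ as well. Thus there is no singular point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=3$]
Combine Lemmas~\ref{lem:cubic-split} and~\ref{lem:cubic-local} with Corollary~\ref{cor:criterion}(i).
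\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
By Theorem~\ref{thm:main}, there are $\gg H^{d+1}$ forms $P$ of height at most $H$ for which $\Phi(P)$ is squarefree and prime to $q$. The nonconstant polynomial $\Phi$ takes each value $O(H^d)$ times on such a box, uniformly in the value. We thus obtain $\gg H$ distinct integers $|\Phi(P)|$. Each is $O(H^{2(d-1)^n})$ by Lemma~\ref{lem:factor}, which gives the stated count.

The integer $|\Delta(f)|$ is invariant under $\mathrm{GL}_{n+1}(\Z)$, so distinct values come from inequivalent hypersurfaces. At a prime not dividing $\Delta(f)$, the scheme $H_f$ is smooth by \eqref{eq:smoothness}. At a prime dividing $\Delta(f)$ exactly once, the assertions follow from the theorem of Poonen and Stoll quoted in Section~\ref{sec:introduction}.
\end{proof}

\subsection{Consequences, comparisons, and scope}

\subsubsection{Jacobians of plane curves}

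\begin{corollary}\label{cor:jacobians}
For every $d\ge3$ there are infinitely many smooth plane curves of degree $d$ over $\Q$ whose Jacobians are semistable, have pairwise distinct squarefree conductors, and have N\'eron models with connected fibers. Each conductor is the absolute value of the discriminant of an integral equation of the curve.
\end{corollary}

\begin{proof}
Take $n=2$ in Corollary~\ref{cor:regular}. A singular fiber of $H_f$ has one node and no other singularity, so it is reduced. If it were geometrically the union of two curves, they would have total intersection number at least $d-1\ge2$, whereas a node accounts for only $1$. Thus $H_f$ is a regular projective flat curve over $\Z$ with geometrically integral fibers.

By \cite[\S9.5, Theorem~1]{BLR}, the N\'eron model of the Jacobian is $\operatorname{Pic}^0_{H_f/\Z}$. Its fibers are connected. At a prime dividing $\Delta(f)$, the fiber is an extension of an abelian variety by a one-dimensional torus, so the conductor exponent is $1$. At all other primes the reduction is good.
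\end{proof}

\subsubsection{The bound of five variables}\label{sec:scope}

The hypothesis $n\le4$ in Lemma~\ref{lem:wild} cannot be removed by another choice of coefficients. Let $f=\sum_{i=1}^mF_i(x_i,z,w)+P(z,w)$ be any form of degree $d$ over a field of characteristic $p\mid d$. On the linear space $z=w=0$, the derivative $\partial f/\partial x_i$ is a multiple of $dx_i^{d-1}$, and so it vanishes. A singular point in this copy of $\Pj^{m-1}$ need only satisfy the three equations $f=\partial f/\partial z=\partial f/\partial w=0$. These always have a solution when $m\ge4$.

The form \eqref{eq:cubic} avoids this obstruction through the division by $3$. For a prime degree $d>3$ one can divide by $d$ in the same way. The lines of the polar curve are then defined over the field of $(d-1)$st roots of unity. The shifts $R_J$ become irrational, and Theorem~\ref{thm:bsw} no longer applies.

\subsubsection{Bad reduction cannot be avoided}

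For plane curves, the theorem of Abrashkin and Fontaine \cite{Fontaine1985} shows that $\Delta(f)\ne\pm1$. Assuming the Hasse--Weil conjectures, Chenevier has shown the same for all $d\ge3$ and all forms in at least $3$ and at most $555$ variables \cite{Chenevier2026}. In this range one therefore expects every $H_f$ to have a singular fiber. Corollary~\ref{cor:regular} produces hypersurfaces for which every singular fiber has the smallest possible discriminant valuation.

\subsubsection{Relation to previous work}\label{sec:literature}

The closest earlier argument is Kedlaya's \cite{Kedlaya2012}. He integrates a polynomial in one variable with rational roots, so that the discriminant becomes a product of linear functions of the constant term. He controls the small primes by making most critical points highly divisible. Both ideas are used in \eqref{eq:gi}. Here the constant term is replaced by a binary form, the critical points by the lines of a polar curve, and the linear factors by translates of the binary discriminant. In one variable, a single linear factor of the derivative suffices to handle the primes dividing the degree. In higher dimension those primes require Lemmas~\ref{lem:wild} and~\ref{lem:cubic-local}.

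Bhargava, Shankar and Wang determined the density of squarefree discriminants for monic polynomials and for binary forms, and deduced the box-density form of Poonen's theorem for $\Pj^1_{\Z}$ \cite{BSW1,BSW2}. We use their tail estimate without change. Bhargava's geometric sieve treats ternary cubic forms \cite{Bhargava2014}, and Oller treats the ADE families of curves, which include families of plane quartics \cite{Oller2025}. We know of no earlier unconditional construction of infinitely many squarefree discriminants for plane curves of degree at least $5$, for surfaces of degree at least $4$, or for hypersurfaces of dimension and degree at least $3$. General sieves for polynomials in one variable, including the recent one for quartics \cite{OpenAI2026}, do not reach $\Delta$ on a general line, where it has degree $(n+1)(d-1)^n$.

Sums of functions in separate variables are the Thom--Sebastiani sums of singularity theory. Monomials $x^{d-1}y$ are a standard device for writing down smooth forms when the characteristic divides $d$; see \cite[\S11.4]{KatzSarnak}. The factorization in Lemma~\ref{lem:cubic-split} is modeled on the classical formula for the discriminant of a cubic surface in Sylvester's pentahedral form.

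On the Bertini side, Zhang and Yang bound the probability of a positive-dimensional singular locus uniformly in the prime \cite{ZhangYang2026}. Wang controls regularity at the primes up to $e^{\varepsilon d}$ in the Arakelov setting \cite{Wang2022}. These results apply to general ambient schemes and to complete linear systems, but they do not exclude isolated nonregular points of very large residue characteristic. The present argument controls every prime, at the cost of working in a special linear system on $\Pj^n_{\Z}$.

\subsubsection*{Conclusion}

A polar curve made of rational lines reduces the discriminant of a hypersurface to finitely many translates of the discriminant of a binary form, and these can be sieved together. This gives squarefree values away from $d$ in every dimension and degree. Explicit smooth models at the primes dividing $d$ then give squarefree values over $\Z$ for all forms in at most five variables and for cubic forms in any number of variables.

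\begin{thebibliography}{99}

\bibitem{Bhargava2014}
M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{BSW1}
M.~Bhargava, A.~Shankar and X.~Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. \textbf{228} (2022), 1037--1073.

\bibitem{BSW2}
M.~Bhargava, A.~Shankar and X.~Wang, \emph{Squarefree values of polynomial discriminants II}, Forum Math. Pi \textbf{13} (2025). Theorem numbers refer to arXiv:2207.05592.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{Chenevier2026}
G.~Chenevier, \emph{On smooth projective hypersurfaces over $\Z$}, arXiv:2611.41105.

\bibitem{Demazure2012}
M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. \textbf{58} (2012), 333--373.

\bibitem{Ekedahl1991}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

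\bibitem{Fontaine1985}
J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Jouanolou1991}
J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem{KatzSarnak}
N.~M.~Katz and P.~Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

\bibitem{Kedlaya2012}
K.~S.~Kedlaya, \emph{A construction of polynomials with squarefree discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3025--3033.

\bibitem{Oller2025}
M.~Oller, \emph{Geometry-of-numbers over number fields and the density of ADE families of curves having squarefree discriminant}, arXiv:2505.11301.

\bibitem{OpenAI2026}
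OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, September 2026, github.com/openai/math.

\bibitem{Poonen2003}
B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Poonen2004}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem{PoonenStoll2025}
B.~Poonen and M.~Stoll, \emph{The valuation of the discriminant of a hypersurface}, arXiv:2510.14434.

\bibitem{Wang2022}
X.~Wang, \emph{On the Bertini regularity theorem for arithmetic varieties}, J. \'Ec. polytech. Math. \textbf{9} (2022), 601--670.

\bibitem{ZhangYang2026}
Y.~Zhang and Y.~Yang, \emph{Frobenius-orbit slicing and uniform elimination of positive-dimensional singular loci}, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
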